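\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\infspec}{\inf\operatorname{spec}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\la}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\Sigma_\alpha}
\newcommand{\Eal}{\mathbf{E}_\alpha}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the increase of the binding energy]
{A short proof that the photon field increases the binding energy of an electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
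We give a short variational proof of Hainzl's theorem that the quantized
radiation field raises the binding energy of an electron by at least a constant
times the coupling parameter $\al$. The proof rests on one commutator and
requires neither an expansion of the self-energy nor a fiber decomposition. It
works for every ultraviolet cut-off and on every bounded range of $\al$, and it
leaves no error term. We also recover Hainzl's explicit coefficient and show
that it is never optimal.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In non-relativistic Quantum Electrodynamics an electron carries a cloud of
photons. The cloud adds to its inertia, so an external potential $V$ should bind
it more tightly than the Schr\"odinger operator $p^2+V$ predicts. The obstacle
to proving this is that the binding energy
\begin{equation}
\infspec T-\infspec (T+V),
\end{equation}
where $T$ is the Pauli-Fierz operator, is the difference of two numbers neither
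of which can be computed.

Griesemer, Lieb, and Loss \cite{GLL} showed that the field never lowers the
binding energy. Hainzl \cite{H2} proved that, for small coupling $\al$, it raises
it by at least a constant times $\al$. He estimated the two numbers separately,
and most of the work goes into a lower bound on the self-energy, carried out
photon sector by photon sector on the basis of \cite{H1}. Along the same lines
Hainzl and Seiringer \cite{HS} found the exact term of order $\al$ for the
Coulomb potential.

Chen, Vougalter, and Vugalter \cite{CVV} avoided expansions. For radial $V$ they
deduced a strict increase from the hypothesis that $\infspec T$ is an eigenvalue
of the fiber of $T$ at total momentum zero. Verifying this is a hard infrared
problem (cf.\ \cite{C,HSi}). K\"onenberg and Matte \cite{KM} replaced the
eigenvector by minimizing sequences of fiber Hamiltonians and obtained a strict
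increase for all values of the coupling and the cut-off. The main difficulty in
their proof is to establish estimates that are uniform along such sequences. The
theorems of \cite{CVV,KM} do not specify how the gain depends on $\al$.

Here we prove Hainzl's theorem, including the linear rate, from the identity
\begin{equation}\label{key}
\sum_{j=1}^3 i[v_j,\Pi_j]=-8\pi\la^2\as .
\end{equation}
In it $v=p+\as A$ is the kinetic momentum, $\Pi$ is a smeared transverse electric
field at the position of the electron, and $\la$ is the cut-off. We arrange the
trial state so that the cross term in its energy is exactly the expectation of
the left side of \eqref{key}. The right side is a number. Hence nothing has to be
known about the low-lying states of $T$ except that they are bounded in the graph
norm.

Several ingredients are borrowed. The average over translations is that of
\cite[Theorem 3.1]{GLL}. A product state plus a small correction is the ansatz
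of \cite{CVV}. Its use with approximate minimizers is due to \cite{KM}, where
rotation invariance is exploited as well. Futakuchi \cite[Part I]{F} recently
used the mechanism behind \eqref{key}, a scalar term in the commutator combined
with transversality, to bound the effective mass of a spinless electron. He works
with the fiber ground state and the pull-through formula. What we add is the
choice \eqref{dual} of the correction, which makes the cross term independent of
the state.

Section \ref{s3} contains the complete proof of the main theorem. Section
\ref{s4} is a supplement on the value of the constant.

\section{DEFINITIONS AND MAIN RESULTS}

We keep the model and the units of \cite{H2}. The Hilbert space is
$\Hh=L^2(\R^3;\C^2)\otimes\F$, with $\F$ the Fock space over
$L^2(\R^3\times\{1,2\})$. Scalar products are antilinear in the first entry. We
mostly suppress the polarization index $\lambda$, and $\int dk$ includes the sum
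over it. The field energy is $H_f=\int|k|a^*(k)a(k)\,dk$.

Fix $\la>0$. Let $\G$ be the space of one-photon functions $g$ that vanish for
$|k|>\la$ and satisfy $|k|^{-1/2}g\in L^2$. For $g\in\G$ put
\begin{gather*}
b(g)=\int\overline{g(k)}\,e^{ik\cdot x}a(k)\,dk,\\
\Phi(g)=b^*(g)+b(g),\qquad \Pi(g)=i\big(b^*(g)-b(g)\big).
\end{gather*}
Let $G(k)=\Theta(\la-|k|)\,|k|^{-1/2}\eps_\lambda(k)$, where $\Theta$ is the
Heaviside function and $\eps_\lambda(k)\in\R^3$ are the polarization vectors. Then
\begin{equation}\label{G}
k\cdot G(k)=0,\qquad \sum_{j=1}^3\|G_j\|^2=4\pi\la^2 .
\end{equation}
We set $A_j=\Phi(G_j)$, $\Pi_j=\Pi(G_j)$, $B=\operatorname{curl}A$, $p=-i\nabla$
and $v=p+\as A$. With $\sigma$ the vector of Pauli matrices, the Pauli-Fierz
operator is
\begin{equation}\label{T}
T=v^2+\as\,\sigma\cdot B+H_f=(\sigma\cdot v)^2+H_f .
\end{equation}

The potential $V$ is real and does not depend on $\al$. The hypotheses of
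\cite{H2} are that (1) for each $\eps>0$ there is $C_\eps$ with
$V_-\le\eps p^2+C_\eps$, that (2) $V_-$ vanishes at infinity, and that (3)
$p^2+V$ has a negative eigenvalue. Sums involving $V$ are form sums. In
particular the self-adjoint operator $p^2+V$ has the dense form domain
\[
\Q=\{u\in H^1(\R^3):|V|^{1/2}u\in L^2\}.
\]
The bottom $-e_0$ of its spectrum is an eigenvalue, and we fix a real normalized
ground state $\phi$. Finally,
\[
\so=\infspec T,\qquad \Eal=\infspec(T+V).
\]

\begin{thm}\label{t1}
Let $V$ satisfy (1)--(3), and let $\la>0$ and $\rho>0$ be arbitrary. There is a
number $\Em>0$, depending only on $V$, $\la$ and $\rho$, such that
\begin{equation}\label{main}
\Eal-\so\le-e_0-\al\,\Em\qquad\text{for all }\al\in(0,\rho].
\end{equation}
In particular, $\Eal-\so<-e_0$ for every $\al>0$.
\end{thm}

\begin{rem}
This contains the main result of \cite{H2}, Theorem 2.3 there. In that theorem
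$\al$ is small, and \eqref{main} carries an error $O(\al^2)$, or $O(\al^{5/4})$ if
$\la$ exceeds a critical value. Of (1)--(3), our proof uses only that $\Q$ is
dense and contains a ground state.
\end{rem}

The theorem in \cite{H2} asserts only that some positive coefficient exists, but
its proof produces a particular one, namely
\begin{equation}\label{E0}
\Em_0=4(f,A_V^{-1}f),
\end{equation}
where
\[
f(x,k)=G(k)\cdot\nabla\phi(x),\qquad A_V=p^2+V+e_0+k^2+|k| .
\]
It is finite because $A_V\ge|k|$. Our method yields this value too.

\begin{thm}\label{t2}
Let $V$ satisfy (1)--(3) and let $\la>0$. Then
\begin{equation}
\limsup_{\al\to0}\frac{\Eal-\so+e_0}{\al}<-\Em_0 .
\end{equation}
Hence \eqref{main} holds with $\Em=\Em_0$ if $\rho$ is small enough.
\end{thm}

\begin{rem}
It was conjectured in \cite{H2} that $\Em_0$ is the exact first-order
coefficient. By Theorem \ref{t2} this fails for every $V$. For the Coulomb
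potential the exact coefficient is given in \cite[Theorem 3]{HS}.
\end{rem}

\section{PROOF OF THEOREM \ref{t1}}\label{s3}

We abbreviate
\[
h=p^2+V+e_0,\qquad K=T-\so,\qquad \delta=\Eal-\so+e_0 .
\]
All constants are independent of $\al\in(0,\rho]$.

\subsection{Standard facts}
Let $T_0=p^2+H_f$ and $\|\Psi\|_s=\|(1+T_0)^{s/2}\Psi\|$. For $g,g'\in\G$ the
canonical commutation relations give
\begin{equation}\label{ccr}
\begin{gathered}
{[b(g),b^*(g')]}=(g,g'),\\
[p_j,b^*(g)]=-b^*(k_jg),\qquad [H_f,b^*(g)]=b^*(|k|g).
\end{gathered}
\end{equation}
The usual bounds on $b^\#=b$ or $b^*$ read
\begin{equation}\label{std}
\|b(g)\Psi\|\le C_g\|H_f^{1/2}\Psi\|,\qquad
\|b^\#(g)\Psi\|_s\le C_g\|\Psi\|_{s+1}\quad(s=0,1).
\end{equation}
(The first is Schwarz' inequality. The case $s=0$ then follows from \eqref{ccr},
and the case $s=1$ by commuting $p_j$ and $a(k)$ through $b^\#(g)$.) From
\eqref{ccr} we get, on $D(T_0)$,
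\begin{equation}\label{comm}
i[v_j,\Pi(g)]=\Phi(k_jg)-2\as\,\re(G_j,g).
\end{equation}
Taking $g=G_j$, summing over $j$ and using \eqref{G} proves \eqref{key}.

We also need that $T$ is self-adjoint on $D(T_0)$, with
\begin{equation}\label{graph}
\|\Psi\|_2\le C\|(T+1)\Psi\| .
\end{equation}
Since $T-T_0=\as(2A\cdot p+\sigma\cdot B)+\al A^2$, the bounds \eqref{std} give
\begin{equation}\label{KR}
\|(T-T_0)\Psi\|\le C\as\,\|\Psi\|_2 .
\end{equation}
For small $\rho$, which is the case treated in \cite{H2}, both claims thus follow
from the Kato-Rellich theorem. For large $\rho$ we quote the fact that $T$ is
self-adjoint on $D(T_0)$ for every $\al$ (\cite{Hi}, \cite[Corollary 8]{HH}; a
short proof is in \cite{K}). Then $T+1:D(T_0)\to\Hh$ is a bounded bijection that
depends norm-continuously on $\al\in[0,\rho]$. So does its inverse, and
\eqref{graph} follows by compactness.

By \eqref{T}, and by testing with states without photons,
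$0\le\so\le4\pi\la^2\al$. Hence for each $\eps\in(0,1]$ the spectral theorem and
\eqref{graph} provide a vector $\Psi$ with
\begin{equation}\label{Psi}
\|\Psi\|=1,\qquad\|K\Psi\|\le\eps,\qquad\|\Psi\|_2\le C,
\end{equation}
where $C$ does not depend on $\eps$.

\subsection{Averaging over translations}
On finite sums $\Xi=\sum_nu_n\otimes\Psi_n\in L^2(\R^3)\otimes\Hh$, with
$u_n\in\Q$ and $\|\Psi_n\|_1<\infty$, consider the quadratic form
\begin{equation}\label{L}
L=h\otimes1+1\otimes K+2\sum_{j=1}^3p_j\otimes v_j .
\end{equation}
We claim that
\begin{equation}\label{var}
\delta\,\|\Xi\|^2\le(\Xi,L\Xi).
\end{equation}
For $y\in\R^3$ put $\Xi_y(x)=\sum_nu_n(x-y)\Psi_n(x)$. By the product rule,
\begin{equation}\label{prod}
v\,\Xi_y=\sum_n\big[(pu_n)(\cdot-y)\,\Psi_n+u_n(\cdot-y)\,v\Psi_n\big],
\end{equation}
while $H_f$ and $\sigma\cdot B$ commute with $u_n(\cdot-y)$. By Fubini's theorem,
\begin{equation}\label{fub}
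\int\big(u(\cdot-y)\psi,\,u'(\cdot-y)\psi'\big)\,dy=(u,u')(\psi,\psi')
\end{equation}
for all $u,u'\in L^2(\R^3)$ and $\psi,\psi'\in\Hh$. In particular, $\Xi_y$ lies in
the form domain of $T+V(\cdot-y)$ for almost every $y$. Translating the electron
and the photons by $y$ shows that this operator is unitarily equivalent to $T+V$.
Therefore
\[
\delta\,\|\Xi_y\|^2\le\big(\Xi_y,[K+V(\cdot-y)+e_0]\,\Xi_y\big).
\]
Integrating over $y$ with the help of \eqref{prod} and \eqref{fub} gives
\eqref{var}.

\subsection{The trial state}
The real functions $\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi$ are linearly
independent, since $(c_0+ic\cdot\xi)\hat\phi(\xi)\equiv0$ forces $c_0=0$ and $c=0$.
As $\Q$ is dense and invariant under complex conjugation, there are real
$u_1,u_2,u_3\in\Q$ with
\begin{equation}\label{dual}
(\phi,u_j)=0,\qquad(\partial_l\phi,u_j)=\delta_{lj}.
\end{equation}
With $\Psi$ as in \eqref{Psi} and $t>0$ we take
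\[
\Xi=\phi\otimes\Psi+t\eta,\qquad\eta=\sum_{j=1}^3u_j\otimes\Pi_j\Psi .
\]
By \eqref{std} and \eqref{Psi} we have $\|\Pi_j\Psi\|_1\le C$. So there is $M>0$,
independent of $\al$ and $\eps$, with
\[
\|\eta\|^2\le M,\qquad(\eta,L\eta)\le M .
\]
Since $h\phi=0$ and $(\phi,p\phi)=0$,
\[
(\phi\otimes\Psi,L\,\phi\otimes\Psi)=(\Psi,K\Psi)\le\eps .
\]
In the cross term the first two parts of \eqref{L} drop out, because $h\phi=0$ and
$(\phi,u_j)=0$. Moreover $(p_l\phi,u_j)=i\delta_{lj}$. By \eqref{key}, therefore,
\[
\re(\phi\otimes\Psi,L\eta)=2\re\sum_ji\,(v_j\Psi,\Pi_j\Psi)
=\sum_j(\Psi,i[v_j,\Pi_j]\Psi)=-\gamma,
\]
where $\gamma=8\pi\la^2\as$. For $t=\gamma/M$ we obtain
\[
(\Xi,L\Xi)\le\eps-\gamma^2/M,\qquad1\le\|\Xi\|^2\le1+\gamma^2/M .
\]
We insert this in \eqref{var} and let $\eps\to0$. The result is
\[
\delta\le-\frac{\gamma^2}{M+\gamma^2}
\le-\al\,\frac{64\pi^2\la^4}{M+64\pi^2\la^4\rho},
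\]
which is \eqref{main}. \qed

\section{PROOF OF THEOREM \ref{t2}}\label{s4}

We repeat the computation with an arbitrary finite sum $w=\sum_nu_n\otimes g_n$,
where $u_n\in\Q$ and $g_n\in\G$, in place of $\sum_ju_j\otimes G_j$. We may take
the $u_n$ real. We first show that
\begin{equation}\label{J}
\limsup_{\al\to0}\delta/\al\le-J(w),\qquad
J(w)=4\re(f,w)-\big(w,[A_V-2k\cdot p]\,w\big),
\end{equation}
and then choose $w$.

\subsection{The cross term}
Let $\Psi$ satisfy \eqref{Psi} with $\eps=\al^2$. Put $\Psi_n=\Pi(g_n)\Psi$ and
$\eta=\sum_nu_n\otimes\Psi_n$. As before, $\|\Psi_n\|_1\le C$. From $h\phi=0$,
$\|K\Psi\|\le\al^2$ and \eqref{comm} we get
\begin{align*}
\re(\phi\otimes\Psi,L\eta)
&=\sum_{n,j}(\partial_j\phi,u_n)\,(\Psi,i[v_j,\Pi(g_n)]\Psi)+O(\al^2)\\
&=(\Psi,\Phi(\mu)\Psi)-2\as\,\re(f,w)+O(\al^2),
\end{align*}
where $\mu=\sum_{n,j}(\partial_j\phi,u_n)\,k_jg_n\in\G$.

The first term is removed by a rotation. Identify $\mu$ with the transverse vector
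field $\sum_\lambda\mu(k,\lambda)\eps_\lambda(k)$, and for $R\in SO(3)$ set
$\mu^R(k)=R\mu(R^{-1}k)$. Let $U_R$ be the unitary, defined up to a sign, that
rotates the position, the spin and the photons. It commutes with $T$ and $T_0$, and
$U_R\Phi(\mu)U_R^*=\Phi(\mu^R)$. The Haar average of $\mu^R$ is a rotation
invariant vector field, hence parallel to $k$. It is also transverse, so it
vanishes. Consequently $(\Psi,\Phi(\mu^R)\Psi)\le0$ for some $R$. We replace
$\Psi$ by $U_R^*\Psi$, which still satisfies \eqref{Psi}, and obtain
\begin{equation}\label{cross}
\re(\phi\otimes\Psi,L\eta)\le-2\as\,\re(f,w)+O(\al^2).
\end{equation}

\subsection{The quadratic term}
Let $\al\to0$. By \eqref{KR} and \eqref{Psi},
\[
\|T_0\Psi\|\le\al^2+\so+C\as\to0 .
\]
Thus $\|H_f\Psi\|$, $\|p_j\Psi\|_1$ and $\|b(g)\Psi\|$ tend to zero, for each
$g\in\G$. Now \eqref{ccr} and \eqref{std} give
$(b^*(g)\Psi,b^*(g')\Psi)\to(g,g')$ and
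\begin{gather*}
\Psi_n=ib^*(g_n)\Psi+o(1),\qquad p_j\Psi_n=-ib^*(k_jg_n)\Psi+o(1),\\
H_f\Psi_n=ib^*(|k|g_n)\Psi+o(1).
\end{gather*}
The first two errors are small in $\Hh$. The last one equals
$\Pi(g_n)H_f\Psi+ib(|k|g_n)\Psi$ and is small in $\|\cdot\|_{-1}$, by the dual of
\eqref{std}. This suffices, as it is only paired with the $\Psi_m$, which are
bounded in $\|\cdot\|_1$. By the same bound, replacing $v$ by $p$ and $K$ by $T_0$
between $\Psi_m$ and $\Psi_n$ costs $O(\as)$. Hence
\begin{gather*}
(\Psi_m,\Psi_n)\to(g_m,g_n),\qquad(\Psi_m,v_j\Psi_n)\to-(g_m,k_jg_n),\\
(\Psi_m,K\Psi_n)\to\big(g_m,[k^2+|k|]g_n\big),
\end{gather*}
and so
\begin{equation}\label{quad}
(\eta,L\eta)\to\big(w,[A_V-2k\cdot p]\,w\big).
\end{equation}
For $\Xi=\phi\otimes\Psi+\as\,\eta$ we have $\|\Xi\|\to1$, and \eqref{cross} and
\eqref{quad} give $(\Xi,L\Xi)\le-\al J(w)+o(\al)$. By \eqref{var} this proves
\eqref{J}.

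\subsection{The choice of $w$}
Equip $\Q$ with the form norm of $h$, which dominates the $H^1$-norm by (1). Let
$\W$ be the space of square integrable $\Q$-valued functions of $(k,\lambda)$,
$|k|\le\la$. The finite sums used above are dense in $\W$, and $J$ is continuous on
$\W$. So \eqref{J} holds for all $w\in\W$.

For $0<\kappa<\la/2$ consider the real function
\[
w_\kappa=2\,\Theta(|k|-\kappa)\,A_V^{-1}f\in\W .
\]
No directional derivative of a nonzero $H^1$-function vanishes identically. Hence,
for $\la/2<|k|<\la$, the functions $f(\cdot,k)$, $w_\kappa(\cdot,k)$ and
$k\cdot\nabla w_\kappa(\cdot,k)$ are nonzero, and they do not depend on $\kappa$.
We can therefore fix a real $z\in\W$, supported in $|k|\ge\la/2$, such that
$(z,k\cdot\nabla w_\kappa)=-1$ for all $\kappa$. For real $s$,
\[
J(w_\kappa+isz)=4\big(f,\Theta(|k|-\kappa)A_V^{-1}f\big)+4s-s^2(z,A_Vz).
\]
Taking $s=2/(z,A_Vz)$ and letting $\kappa\to0$, we conclude from \eqref{J} and
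\eqref{E0} that
\[
\limsup_{\al\to0}\delta/\al\le-\Em_0-\frac{4}{(z,A_Vz)}<-\Em_0 .
\]
This proves Theorem \ref{t2}. \qed

\end{document}
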